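\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bn}{\bar\nabla}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Curvature estimates for the asymptotic Plateau problem]
{A short proof of the curvature estimate for the asymptotic Plateau problem in $\Hy^{n+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the curvature estimate of Hong and Zhang for complete
hypersurfaces of constant $\sigma_k$ curvature in hyperbolic space with mean-convex
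asymptotic boundary. It needs neither semi-convexity nor a special concavity inequality
for $\sigma_k$. One Pogorelov-type computation is applied twice, with hemispheres near
infinity and with horospheres elsewhere.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

We work in the half-space model
\[
\Hy^{n+1}=\{(x,x_{n+1}):x\in\R^n,\ x_{n+1}>0\},\qquad
\bar g=x_{n+1}^{-2}\,g^{\R^{n+1}} .
\]
Fix a bounded smooth domain $\Omega\subset\R^n$ and put
$\Gamma=\partial\Omega\times\{0\}\subset\partial_\infty\Hy^{n+1}$. The asymptotic Plateau
problem for $\sigma_k$ asks for a smooth complete hypersurface $\Sigma$ such that
\begin{gather}
\kappa[\Sigma]\in\Gamma_k,\qquad P_k(\kappa[\Sigma])=\sigma\in(0,1),\label{eq}\\
\partial\Sigma=\Gamma.\label{bc}
\end{gather}
Here $\kappa[\Sigma]$ is the vector of hyperbolic principal curvatures,
$P_k=\sigma_k/\binom nk$, and $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$ is the
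G\aa rding cone. As in \cite{GS} and \cite{HZ} (see Lemma 2.4 of the latter), $\Sigma$ is
understood to be the vertical graph of a positive function $u\in C^\infty(\Omega)$,
oriented by the upward normal. Condition \eqref{bc} says that $u$ extends continuously
by zero to $\partial\Omega$.

The cases $k=1$ and $k=n$ were treated in \cite{GS00} and \cite{RS}, and locally strictly
convex solutions in \cite{GSS,GSX}. For general $k$ and mean-convex $\Omega$, Guan and
Spruck \cite{GS} reduced existence to a curvature bound that does not degenerate as
$u\to0$. They proved this bound when $\sigma^{1/k}$ exceeds a number
$\sigma_0\approx0.37$. The restriction was removed by Lu \cite{Lu} for $k=n-1$ and by
Wang \cite{W1,W2} for $k=2$ and $k=n-2$. For $2\le k\le n-2$, Hong and Zhang
\cite[Theorem 1.1]{HZ} bounded the curvatures in terms of $n,k,\sigma,\Omega$ and $A$
when $\Sigma$ is \emph{semi-convex}, that is, when $\kappa_i\ge-A$ for all $i$. Their proof
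rests on a delicate concavity inequality for $\sigma_k$, developed further in \cite{Z}.
Recently Mei and Yan \cite{MY}, and then Wang \cite{W3}, obtained the estimate needed for
existence for all $k$, without semi-convexity. Both use a concavity inequality of
Yan \cite{Y}.

We show that no such inequality is needed. Let $d$ be the Euclidean distance to
$\partial\Omega$ and let $R=\max_{\overline\Omega}d$. Choose $r>0$ such that every point
of $\partial\Omega$ lies on the boundary of a ball of radius $r$ contained in $\Omega$.

\begin{thm}\label{main}
Let $n\ge2$, $1\le k\le n$ and $\sigma\in(0,1)$. Assume that $\partial\Omega$ has
nonnegative Euclidean mean curvature. Then every solution $\Sigma$ of
\eqref{eq}--\eqref{bc} satisfies
\[
\sup_\Sigma\,\max_{1\le i\le n}|\kappa_i|\le C(n,k,\sigma)\,(R/r)^4 .
\]
\end{thm}

\begin{rem}
This contains the theorem of Hong and Zhang, with a constant independent of $A$. Nothing
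beyond continuity of $u$ is assumed at infinity. The proof applies unchanged to general
concave curvature functions, and it covers the approximating Dirichlet problems as well;
see Remark \ref{approx}.
\end{rem}

Here is the idea. Let $f=P_k^{1/k}$, let $\kappa_1$ be the largest principal curvature,
and let $\nu=(1+|Du|^2)^{-1/2}$. For small $\sigma$, the test function $\kappa_1/(\nu-a)$ of
Guan and Spruck fails because it leaves a negative multiple of $\sum f_i$. In
\cite{Lu,HZ,MY,W3} the denominator is replaced by a higher power of $\nu$. This creates a
negative third-order term, which the concavity inequalities are used to control. We keep
the denominator and multiply instead by $\ell^4$, where $\bn^2\ell=\ell\bar g$. The new
factor contributes $4\sum f_i$, which is all that was missing. We first take $\ell$ to vanish on a
hemisphere over a ball in $\Omega$. These hemispheres reach every point of $\Sigma$ below
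a fixed height. Above that height we take $\ell=1/x_{n+1}$.

The computation itself, with its splitting of the indices, is adapted from Sheng, Urbas
and Wang \cite{SUW} (compare \cite{CW}). Sui and Sun \cite{SS} carried that method over to
$\Hy^{n+1}$, and applied it for $k<n$ when $\Omega$ is a ball. An estimate that loses a
power of the height, like our last step, appears in \cite{GSS}. What we add is the
observation that hemispheres over interior balls give a \emph{uniform} bound in a whole
neighbourhood of infinity, for any smooth $\Omega$ once the gradient is bounded. The
loss is then harmless.

Section \ref{sec:2} contains the standard identities and the gradient estimate.
Theorem \ref{main} is proved in Section \ref{sec:3}.

\section{Preliminaries}\label{sec:2}

\subsection{Hypersurfaces in hyperbolic space}
We write $D$, $\bn$ and $\nabla$ for the Euclidean, hyperbolic and induced connections.
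Let $\n$ be the upward hyperbolic unit normal of $\Sigma$, and let
$h_{ij}=\bar g(\bn_{e_i}e_j,\n)$ in a local orthonormal frame. The principal curvatures
$\kappa_1\ge\dots\ge\kappa_n$ are the eigenvalues of $\mathcal A(D^2u,Du,u)$, where
\cite[Section 2]{GS}
\begin{equation}\label{matrix}
\mathcal A(M,p,s)=\frac{I+s\,\gamma M\gamma}{\sqrt{1+|p|^2}},\qquad
\gamma=(I+p\otimes p)^{-1/2}.
\end{equation}
By the Codazzi equation, $h_{ijl}=\nabla_lh_{ij}$ is totally symmetric. At a point where
$h$ is diagonal, the Gauss equation and the Ricci identity give
\begin{equation}\label{comm}
h_{11ii}=h_{ii11}+(\kappa_1\kappa_i-1)(\kappa_1-\kappa_i).
\end{equation}

Our weights are the following functions, which are linear in the hyperboloid model:
\begin{equation}\label{weights}
\ell_\infty=\frac1{x_{n+1}},\qquad
\ell_{x_0,\rho}=\frac{\rho^2-|x-x_0|^2-x_{n+1}^2}{2\rho\,x_{n+1}}
\quad(x_0\in\R^n,\ \rho>0).
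\end{equation}

\begin{lem}\label{linear}
Each function $\ell$ in \eqref{weights} satisfies $\bn^2\ell=\ell\bar g$. Hence, on $\Sigma$,
\begin{equation}\label{hessl}
\nabla_{ij}\ell=\ell\,\delta_{ij}+(\partial_\n\ell)\,h_{ij}.
\end{equation}
Moreover $|\bn\ell_\infty|=\ell_\infty$ and $|\bn\ell_{x_0,\rho}|^2=1+\ell_{x_0,\rho}^2$.
\end{lem}

\begin{proof}
Put $t=x_{n+1}$, so that $t\ell=c_0-c_1(|x-x_0|^2+t^2)$ with constants $c_0,c_1$. The
formula for the Hessian under a conformal change reads
$t\,\bn^2\ell=D^2(t\ell)-(\partial_t\ell)I$. Since $D^2(t\ell)=-2c_1I$ and
$\partial_t\ell=-2c_1-\ell/t$, we get $\bn^2\ell=\ell\bar g$. Finally
$|\bn\ell|^2=|D(t\ell)-\ell Dt|^2=\ell^2+4c_0c_1$.
\end{proof}

\subsection{Symmetric functions}
Put $f=P_k^{1/k}$, $K=\Gamma_k$ and $\tau=\sigma^{1/k}$, so that the equation is
$f(\kappa)=\tau\in(0,1)$. We use only the following classical properties \cite{CNS}.
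\begin{itemize}
\item[(F)] $K$ is an open symmetric convex cone containing the positive cone. On $K$ the
function $f$ is smooth, symmetric, positive, concave and homogeneous of degree one, with
$f_i=\partial f/\partial\kappa_i>0$ and $f(1,\dots,1)=1$.
\end{itemize}
Set
\[
T=\sum_if_i,\qquad S=\sum_if_i\kappa_i^2 .
\]
Homogeneity gives $\sum f_i\kappa_i=f$, so the tangent plane of $f$ at any point is a
linear function lying above $f$. Taking the tangent planes at $\kappa$ and at
$(1,\dots,1)$, we obtain on $\Sigma$
\begin{equation}\label{basic}
T\ge1,\qquad \frac1n\sum_i\kappa_i\ge\tau,\qquad\text{and hence}\qquad
\kappa_1>0,\quad|\kappa_i|\le(n-1)\kappa_1 .
\end{equation}
Let $F$ be the function of symmetric matrices obtained by applying $f$ to the eigenvalues.
It is smooth and increasing. At a diagonal matrix we have $F^{ij}=f_i\delta_{ij}$ and, by
\cite[Theorem 5.1]{An}, for every symmetric matrix $\xi$,
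\begin{equation}\label{second}
F^{ij,lm}\xi_{ij}\xi_{lm}=\sum_{i,j}f_{ij}\xi_{ii}\xi_{jj}
+2\sum_{i<j}\frac{f_i-f_j}{\kappa_i-\kappa_j}\,\xi_{ij}^2 ,
\end{equation}
where a quotient is read as a limit if $\kappa_i=\kappa_j$. As $f$ is symmetric and
concave, the first sum and all the quotients are nonpositive.

The next identities, for the operator $\cL=F^{ij}\nabla_{ij}$, are standard.

\begin{lem}\label{ident}
Let $\ell$ be as in \eqref{weights} and put $t_i=\nabla_iu/u$. At a point where $h$ is
diagonal, we have $|t_i|\le1$ and
\begin{align}
\cL\ell&=\ell\,T+\tau\,\partial_\n\ell,\label{Ll}\\
\nu_i&=(\nu-\kappa_i)\,t_i,\label{dnu}\\
\cL\nu&=\tau(1+\nu^2)-\nu(S+T)+2\sum_if_it_i\nu_i .\label{Lnu}
\end{align}
\end{lem}

\begin{proof}
Contracting \eqref{hessl} gives \eqref{Ll}. Let $w=\ell_\infty|_\Sigma=1/u$ and
$z=-\partial_\n\ell_\infty=\nu w$. Then $w_i=-t_iw$, so $|t_i|\le1$ by Lemma \ref{linear}.
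The same lemma gives $z_i=h_{il}w_l$, which is \eqref{dnu}, and then
\[
z_{ij}=h_{ijl}w_l+h_{il}(w\delta_{lj}-zh_{lj}).
\]
The equation implies $F^{ij}h_{ijl}=0$, so $\cL z=w(\tau-\nu S)$. By \eqref{Ll},
$\cL w=w(T-\tau\nu)$. Substituting both into
$\cL z=w\cL\nu+\nu\cL w+2\sum f_i\nu_iw_i$ yields \eqref{Lnu}.
\end{proof}

\subsection{The gradient estimate}
The bound below is \cite[Proposition 4.1]{GS} for the solutions constructed there, and the
earlier curvature estimates quote it. We need it for a solution that is merely continuous
at infinity, so we give a proof. The first half is the boundary computation of \cite{GS}.
The second half uses the familiar device of doubling the variables (see, e.g., \cite{IL}).

\begin{lem}\label{grad}
Under the assumptions of Theorem \ref{main}, $|u(x)-u(y)|\le\lambda|x-y|$ on
$\overline\Omega\times\overline\Omega$, where $\lambda=\sqrt{1-\tau^2}/\tau$. In
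particular, $\nu\ge\tau$ and $u\le d/\tau$.
\end{lem}

\begin{proof}
We first show that $u(x)\le\lambda|x-y|$ when $y\in\partial\Omega$. If not, then for some
$\mu>\lambda$ the function $u(x)-\mu|x-y|$ has a positive maximum on
$\overline\Omega\times\partial\Omega$. At a maximum point $(x,y)$ we have $x\in\Omega$, and
$y$ is a boundary point nearest to $x$. Thus $e=(x-y)/|x-y|$ is the inner normal at $y$,
while $Du(x)=\mu e$ and $u_{ee}(x)\le0$. The function $y'\mapsto u(y'+x-y)$ on
$\partial\Omega$ has a local maximum at $y$. Taking its Laplacian on $\partial\Omega$, we find
\[
\tr_{e^\perp}D^2u(x)+(n-1)\mu H_{\partial\Omega}(y)\le0 .
\]
Since $H_{\partial\Omega}\ge0$, it follows that $\tr(\gamma D^2u\,\gamma)\le0$ at $x$. Now
\eqref{matrix} and \eqref{basic} give $\tau\le(1+\mu^2)^{-1/2}<\tau$, which is absurd.

Suppose next that $Z(x,y)=u(x)-u(y)-\lambda|x-y|$ has a maximum $2m>0$ on
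$\overline\Omega\times\overline\Omega$. By the first part, $\{Z\ge m\}$ is a compact subset
of $\Omega\times\Omega$. Let $\Omega'$ be its projection to the first factor. On this compact
set, the linearization of $F(\mathcal A(D^2u,Du,u))$ in the arguments $D^2u$ and $Du$ is
uniformly elliptic with bounded coefficients. It is therefore positive on
$\varphi=e^{Nx_1}$ if $N$ is large. For small $\eta>0$, the function $v=u+\eta\varphi$
then satisfies $0<v-u\le m$ on $\overline\Omega$ and
\begin{equation}\label{strict}
F(\mathcal A(D^2v,Dv,u))>\tau\quad\text{on }\Omega',
\end{equation}
the eigenvalues of the matrix remaining in $K$.

Let $(x,y)$ maximize $v(x)-u(y)-\lambda|x-y|$. Then $Z(x,y)\ge m$, so $x\in\Omega'$ and
$0<u(y)<u(x)$. Also $Dv(x)=Du(y)$, this vector has length $\lambda$, and translating both
points together gives $D^2v(x)\le D^2u(y)$. Since $(1+\lambda^2)^{-1/2}=\tau$, we have
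\[
\mathcal A(D^2u(y),Du(y),s)=\tau I+sM
\]
for a fixed symmetric matrix $M$. The concave function $s\mapsto F(\tau I+sM)$ equals $\tau$
at $s=0$. By \eqref{strict} and monotonicity, it is defined and exceeds $\tau$ at $s=u(x)$.
Hence it exceeds $\tau$ at $s=u(y)$, contrary to the equation at $y$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:3}

Set $a=\tau/2$, so that $a\le\nu-a\le1$ by Lemma \ref{grad}. For $\ell$ as in
\eqref{weights}, consider the function
\[
Q_\ell=\frac{\ell^4\,\kappa_1}{\nu-a}\qquad\text{on }\Sigma\cap\{\ell\ge0\}.
\]
The constants $C_0,C_1,C_2$ below depend only on $n$ and $\tau$.

\begin{prop}\label{key}
If $Q_\ell$ has a local maximum at a point $p\in\Sigma$ with $\ell(p)>0$, then
\[
\kappa_1\le C_0\,\frac{|\bn\ell|}{\ell}\quad\text{at }p,\qquad
\text{where } C_0=\frac{480n^2}{a^2}.
\]
\end{prop}

\begin{proof}
Let $\beta=|\bn\ell|/\ell$ at $p$. By Lemma \ref{linear}, $\beta\ge1$. Suppose that
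$\kappa_1>C_0\beta$. Choose an orthonormal frame that diagonalizes $h$ at $p$ and is parallel
along the geodesics from $p$. Since $h_{11}\le\kappa_1$ with equality at $p$, the smooth
function
\[
\log h_{11}-\log(\nu-a)+4\log\ell
\]
also has a local maximum at $p$. We compute at this point, writing
\[
q_i=\frac{h_{11i}}{\kappa_1},\qquad v_i=\frac{\nu_i}{\nu-a},\qquad b_i=\frac{\ell_i}{\ell}.
\]
The first and second derivative tests give $q_i=v_i-4b_i$ and
\begin{equation}\label{max}
0\ge\frac1{\kappa_1}\sum_if_ih_{11ii}-\frac{\cL\nu}{\nu-a}+\frac{4\cL\ell}{\ell}
+\sum_if_i\,(v_i^2-q_i^2-4b_i^2).
\end{equation}
Differentiating the equation twice gives $\sum f_ih_{ii11}=-F^{ij,lm}h_{ij1}h_{lm1}$.
We apply \eqref{second}, keep only the terms containing $h_{1i1}=h_{11i}$ with
$\kappa_i<\kappa_1$, and use \eqref{comm}. The result is
\[
\frac1{\kappa_1}\sum_if_ih_{11ii}\ge\sum_ic_if_iq_i^2+\tau\kappa_1-S-T,
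\]
where $c_i=0$ if $\kappa_i=\kappa_1$, and otherwise
\[
c_i=\frac{2(1-f_1/f_i)}{1-\kappa_i/\kappa_1}\ge0 .
\]
Lemma \ref{ident} and the bounds $a\le\nu-a\le1$ give
\[
-\frac{\cL\nu}{\nu-a}\ge(1+a)(S+T)-4-2\sum_if_it_iv_i,\qquad
\frac{4\cL\ell}{\ell}\ge4T-4\beta .
\]
Inserting these three inequalities into \eqref{max}, we obtain
\begin{equation}\label{master}
0\ge\tau\kappa_1-8\beta+aS+4T+\sum_if_iE_i,\qquad
E_i=(c_i-1)q_i^2+v_i^2-4b_i^2-2t_iv_i .
\end{equation}
There are two kinds of indices.

\smallskip
\noindent\textbf{Case 1:} $f_i\kappa_1^2>16S$.
Since $S\ge f_1\kappa_1^2$ and $S\ge f_i\kappa_i^2$, we have $f_1/f_i<1/16$ and
$|\kappa_i|/\kappa_1<1/4$. Hence $c_i\ge3/2$. Also
$4b_i^2=\frac14(v_i-q_i)^2\le\frac12(v_i^2+q_i^2)$. Therefore
\[
E_i\ge\tfrac12v_i^2-2t_iv_i\ge-2t_i^2\ge-2 ,
\]
and these indices contribute at least $-2T$ to \eqref{master}.

\smallskip
\noindent\textbf{Case 2:} $f_i\kappa_1^2\le16S$.
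By \eqref{dnu}, \eqref{basic} and $\kappa_1\ge1$, we have $|v_i|\le n\kappa_1/a$. Also
$|b_i|\le\beta\le\kappa_1$. We drop $c_iq_i^2$ and substitute $q_i=v_i-4b_i$. The terms
$v_i^2$ cancel, leaving
\[
E_i\ge8v_ib_i-20b_i^2-2t_iv_i\ge-\frac{30n}{a}\,\beta\kappa_1 .
\]
So these indices contribute at least
\[
-n\cdot\frac{16S}{\kappa_1^2}\cdot\frac{30n}{a}\,\beta\kappa_1
=-\frac{C_0\beta}{\kappa_1}\,aS\ge-aS .
\]

Thus \eqref{master} gives $\tau\kappa_1\le8\beta$, which contradicts $\kappa_1>C_0\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{basic}, it is enough to bound $\kappa_1$.

\smallskip
\noindent\textbf{Step 1: under a hemisphere.}
Let $\overline{B_\rho(x_0)}\subset\Omega$ and $\ell=\ell_{x_0,\rho}$, and suppose that $\ell$
is positive somewhere on $\Sigma$. The set $\Sigma\cap\{\ell\ge0\}$ lies over
$\overline{B_\rho(x_0)}$, so it is compact. At a maximum point of $\ell$ on this set we have
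$\nabla\ell=0$, and so $|\partial_\n\ell|=\sqrt{1+\ell^2}$. By \eqref{Ll} and $T\ge1$,
\[
0\ge\cL\ell\ge\ell-\tau\sqrt{1+\ell^2}
\]
there. Hence $\ell\le\tau/\sqrt{1-\tau^2}$ on $\Sigma$. The function $Q_\ell$ attains its
maximum where $\ell>0$, and at that point Proposition \ref{key} gives
$Q_\ell\le a^{-1}C_0\,\ell^3\sqrt{1+\ell^2}\le C_1$. Consequently
\begin{equation}\label{cap}
\ell^4\kappa_1\le C_1\quad\text{on }\Sigma\cap\{\ell>0\}.
\end{equation}
Approximating the radius from below, we see that \eqref{cap} holds for every open ball
$B_\rho(x_0)\subset\Omega$.

\smallskip
\noindent\textbf{Step 2: near infinity.}
Lemma \ref{grad} implies, with room to spare, that
\begin{equation}\label{height}
d\ge\tau u/2 .
\end{equation}
Let $\delta=\tau r/4$, and let $x\in\Omega$ satisfy $u(x)\le\delta$. There is a ball
$B_r(x_0)\subset\Omega$ with $r-|x-x_0|=\min\{d(x),r\}$. Indeed, if $d(x)\ge r$ we take
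$x_0=x$, and otherwise we take the interior ball tangent to $\partial\Omega$ at a point
nearest to $x$. By \eqref{height} and $u(x)\le\delta$,
\[
r^2-|x-x_0|^2-u^2\ge r\min\{d,r\}-u^2\ge\frac{\tau ru}{2}-\frac{\tau ru}{4}
\quad\text{at }x .
\]
This says that $\ell_{x_0,r}\ge\tau/8$ at $(x,u(x))$. By \eqref{cap},
\begin{equation}\label{low}
\kappa_1\le C_2:=(8/\tau)^4C_1\quad\text{on }\{u\le\delta\}.
\end{equation}

\smallskip
\noindent\textbf{Step 3: away from infinity.}
Take $\ell=\ell_\infty=1/u$, and maximize $Q_\ell$ over the compact set
$\Sigma\cap\{u\ge\delta\}$, if it is nonempty. If $u=\delta$ at the maximum point, then
$\kappa_1\le C_2$ there by \eqref{low}. If $u>\delta$, then $\kappa_1\le C_0$ there by
Proposition \ref{key}. In either case $Q_\ell\le a^{-1}\delta^{-4}\max\{C_0,C_2\}$. Since
$u\le2R/\tau$ by \eqref{height}, we conclude that
\[
\kappa_1\le u^4Q_\ell\le\frac{\max\{C_0,C_2\}}{a}\Big(\frac{8R}{\tau^2r}\Big)^4
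\quad\text{on }\{u\ge\delta\}.
\]
Together with \eqref{low} and $R\ge r$, this proves the theorem.
\end{proof}

\begin{rem}\label{approx}
Only (F) was used, so Theorem \ref{main} holds for $f(\kappa)=\tau\in(0,1)$ with any such
$f$, and with $C=C(n,\tau)$. The argument also gives the uniform estimate for the
approximating problems. Assume in addition that $f=0$ on $\partial K$, and that
\[
\lim_{t\to\infty}f(\kappa_1,\dots,\kappa_{n-1},\kappa_n+t)\ge1+\varepsilon_0
\]
uniformly for $\kappa$ near $(1,\dots,1)$, for some $\varepsilon_0>0$. Both conditions hold
for $P_k^{1/k}$. For mean-convex $\Omega$, every $\tau\in(0,1)$ and all small
$\varepsilon>0$, Guan and Spruck \cite[Sections 4 and 5]{GS} construct a solution
$u\in C^\infty(\overline\Omega)$ with $\kappa\in K$ and $u=\varepsilon$ on $\partial\Omega$.
They show that $u\ge\varepsilon$, that $\nu\ge\tau$, and that the curvatures on the
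boundary are bounded independently of $\varepsilon$.

For this solution $u\le\varepsilon+d/\tau$, so \eqref{height} holds wherever
$u\ge2\varepsilon$. Once $2\varepsilon\le\delta$, Steps 1--3 therefore bound $\kappa_1$ on
$\{u\ge2\varepsilon\}$. On the remaining layer $\{\varepsilon\le u\le2\varepsilon\}$ we
repeat Step 3. The weight $u^{-4}$ varies there by a factor of at most $16$, and $\kappa_1$
is already bounded on the boundary of the layer. Hence the curvatures are bounded
independently of $\varepsilon$. This bound is the only place where \cite{GS} requires
$\tau>\sigma_0$. The passage to the limit at the end of \cite[Section 4]{GS} thus produces a
complete solution for every such $f$ and every $\tau\in(0,1)$, as Guan and Spruck expected.
\end{rem}

\end{document}
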